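# THE STRONG NON-LEFSCHETZ LOCUS OF A GENERAL COMPLETE INTERSECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general artinian complete intersection in $n\ge4$ variables, with generators of arbitrary degrees, we determine the irreducible components of the locus of linear forms which are not strong Lefschetz elements. The higher Hessians turn out to be irreducible and pairwise distinct. The only exceptions occur when one generator has very large degree, and they are explicit products of linear forms. We also find the Jordan type of a general linear form on each of the irreducible Hessians.

## INTRODUCTION

Let $A=R/I$ be the quotient of $R=\mathbb C[x_1,\dots,x_n]$ by a regular sequence of forms $f_1,\dots,f_n$ of degrees $2\le d_1\le\dots\le d_n$. It is a Gorenstein algebra of socle degree $e=\sum(d_j-1)$. A linear form $\ell$ is a *strong Lefschetz element* if the maps
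$$\ell^{e-2i}:A_i\to A_{e-i},\qquad 0\le i<e/2,$$
are all bijective. The determinant $H_i(\ell)$ of the $i$-th map is a form of degree $(e-2i)\dim A_i$. By Maeno and Watanabe [MW] it is the $i$-th Hessian of the Macaulay dual generator of $A$. A theorem of Stanley [S] and Watanabe [W] implies that $H_i\neq0$ when the $f_j$ are general. The linear forms which are not strong Lefschetz elements then fill a hypersurface, the *strong non-Lefschetz locus*.

This locus has been studied for special algebras, such as coinvariant rings of Coxeter groups [MNW]. For general complete intersections the closest work is that of Boij, Migliore, Miró-Roig and Nagel [BMMN]. They study the codimension of the locus where multiplication by $\ell$ itself fails to have maximal rank, which for odd $e$ is the hypersurface $H_{(e-1)/2}=0$. They also raise the questions of finding the irreducible components of such loci and of treating the strong Lefschetz property.

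Here we answer the combined question for all $n\ge4$ and all degrees. Put
$$s=\sum_{j<n}(d_j-1).$$
We prove (Theorem 3.1) that *for general $f_1,\dots,f_n$ the Hessians $H_i$ with $i<s$ are irreducible and pairwise non-proportional*. This accounts for all of them if $d_n\le s+1$, for instance if the degrees are equal. Otherwise the remaining Hessians contribute $d_1\cdots d_{n-1}$ hyperplanes. The usual specialization to $f_j=x_j^{d_j}$ does not give this, since there every $H_i$ is a monomial.

We regard $H_i$ as the determinant of a symmetric matrix and study its cokernel, as in [Be]. The main step is to control this matrix in codimension 2. A factorization of $H_i$ then splits the cokernel, and Gorenstein duality rules out a splitting. Related links between reducibility, direct sums and apolarity appear in [BFP] and [BBKT].

For the main step we reduce modulo 2, where derivations kill squares. This device is due to Papadakis and Petrotou [PP]. It was applied to complete intersections with independent coefficients in [AOPP]; see also [AKOPP]. We need it for coefficients satisfying two unknown relations, and this is supplied by Lemma 2.2.

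Sect. 1 fixes the genericity conditions and treats the Hessians which can be written down explicitly. Sect. 2 contains the argument in characteristic 2. The theorem is proved in Sect. 3.

## 1. HESSIANS AND POINTS

Throughout, $n\ge4$. We write $k_i=e-2i$ and note that $e=s+d_n-1$. An index $i$ is called *ordinary* if
$$0\le i<e/2\quad\text{and}\quad i\le s-2.$$
If some $i$ with $0\le i<e/2$ is not ordinary, then $d_n\ge s$.

Let $\omega$ be a linear functional on $R_e$ with kernel $I_e$. Up to a nonzero constant, $H_i(\ell)$ is the determinant of the symmetric form
$$M_i(\ell):(u,v)\mapsto\omega(\ell^{k_i}uv)\quad\text{on }A_i.$$

The same definitions make sense over any field. In the affine space over $\mathbb Z$ of tuples $f=(f_1,\dots,f_n)$, let $U$ be the open set where

- $V(f_1,\dots,f_{n-2})\subset\mathbb P^{n-1}$ is a smooth curve;
- $\Gamma=V(f_1,\dots,f_{n-1})$ consists of distinct points, any four of which are linearly independent;
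- $V(f_1,\dots,f_n)$ is empty.

The set $U$ is $GL_n$-invariant and has points in every characteristic. By Bertini's theorem, only the independence condition needs comment. A minimal dependent set of $r=3$ or $4$ points imposes independent conditions on forms of degree $\ge2$. It therefore imposes $r(n-1)$ conditions on $(f_1,\dots,f_{n-1})$, while such sets depend on fewer than $r(n-1)$ parameters.

Let $f\in U$ be a point over an algebraically closed field, and fix coordinate vectors for the points of $\Gamma$. We use the Cayley–Bacharach theorem in the following form (see [EGH]). Forms of any degree $\ge s$ take arbitrary values on $\Gamma$. The values of forms of degree $s-1$ satisfy exactly one relation,
$$\sum_{p\in\Gamma}a_pv(p)=0,\tag{1.1}$$
and every $a_p$ is nonzero.

**Lemma 1.1.** *(i) A form of degree $\le s-2$ which vanishes at all but at most four points of $\Gamma$ vanishes on $\Gamma$.*

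*(ii) If $d_n\ge s$ then, up to a scalar, $\omega(q)=\sum_{p\in\Gamma}a_pq(p)/f_n(p)$.*

*Proof.* For (i), multiply the form by a positive power of a linear form which is nonzero at just one of the exceptional points, so as to reach degree $s-1$. Then apply (1.1). For (ii), the right side is a nonzero functional. It kills the multiples of $f_1,\dots,f_{n-1}$, and by (1.1) it kills $f_nR_{s-1}$. ∎

**Proposition 1.2.** *Let $f$ be general over $\mathbb C$, with $d_n\ge s$.*

*(i) For $s\le i<e/2$, $H_i$ is a nonzero multiple of $\prod_{p\in\Gamma}\ell(p)^{k_i}$.*

*(ii) $H_{s-1}$ is irreducible, and is not proportional to any $H_i$ with $i$ ordinary.*

*Proof.* Since $i<e/2<d_n$, we may identify $A_i$ with the space of values of $R_i$ on $\Gamma$. By Lemma 1.1(ii), $M_i(\ell)$ is then the restriction of the diagonal form with entries
$$z_p=a_p\ell(p)^{k_i}/f_n(p).$$
This proves (i).

For $i=s-1$ we restrict to the hyperplane (1.1). The Cauchy–Binet formula shows that $H_{s-1}$ is proportional to
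$$\sum_{p\in\Gamma}a_pf_n(p)\prod_{p'\ne p}\ell(p')^{k},\qquad k=k_{s-1}.$$
The values $f_n(p)$ are arbitrary, so this is a general member of a linear system without fixed components. The associated map $\ell\mapsto(\ell(p)^{-k})_p$ is generically finite, because $\Gamma$ spans $\mathbb P^{n-1}$. By Bertini's theorem, $H_{s-1}$ is an irreducible polynomial.

Finally let $\ell$ vanish at exactly two points of $\Gamma$. Then $H_{s-1}(\ell)=0$. For ordinary $i$, the space $A_i$ injects into the functions on the other points, by Lemma 1.1(i). So by Cauchy–Binet, $H_i(\ell)$ is a nonzero polynomial in the remaining $z_p$. Hence $H_i(\ell)\ne0$ for general $f_n$. ∎

For ordinary indices we shall use the following indecomposability property.

**Lemma 1.3.** *Let $i$ be ordinary, and let $\pi,\pi'$ be linear endomorphisms of $A_i$ such that $\pi(u)v=u\pi'(v)$ in $A_{2i}$ for all $u,v$. Then $\pi$ is a scalar.*

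*Proof.* Suppose $\sum x_lu_l=0$ in $A_{i+1}$. Then $\sum x_l\pi(u_l)$ is killed by $A_i$, so it is zero because $2i+1\le e$. Let $\mathfrak m=(x_1,\dots,x_n)$. The ideal $\mathfrak m^i$ has a linear presentation, so $\pi$ induces a homomorphism $\theta:\mathfrak m^i\to A$ of degree 0.

Since $e-d_n\ge i$, we have $I_e=(I\mathfrak m^i)_e$. Thus $\omega\circ\theta$ kills $I_e$, and equals $c\,\omega$ for a scalar $c$. It follows that $\omega(q(\pi(u)-cu))=0$ for all $q\in R_{e-i}$, whence $\pi(u)=cu$. ∎

## 2. DEGENERATE LINEAR FORMS

Call a linear form $\ell\ne0$ *degenerate* for $f\in U$ if there are forms $u_i\in R_i$, indexed by the ordinary $i$ and not all in $I$, such that
$$\ell^{k_i}u_i\in I\ \text{ for all }i,\qquad\sum_i\ell^{k_i}u_i^2\in I^2.\tag{2.1}$$
These conditions depend only on the classes of the $u_i$ in $A$. The graded pieces of $R/I$ and $R/I^2$ are vector bundles on $U$, so (2.1) defines a closed subset of a projective bundle over $U\times\mathbb P^{n-1}$. Therefore the degenerate pairs $(f,\ell)$ form a closed set. We shall show that it has codimension at least 3.

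We first set up some notation in characteristic 2. Let $W$ be an irreducible subvariety of $U\otimes\overline{\mathbb F}_2$, with function field $F$ and generic point $f$. Polynomials will have coefficients in $F$ or $\bar F$. The ring $R$ acts on $D=\bigoplus R_t^*$ by contraction:
$$(q\circ\psi)(q')=\psi(qq').$$
We say that $\psi\in D_t$ has *length* $\le b$ if it is killed by the ideal of a subscheme of $\mathbb P^{n-1}$ of length $\le b$. Thus length 0 means $\psi=0$.

For $\psi\in D_t$ define $\psi^{[2]}\in D_{2t+n}$ by
$$\psi^{[2]}(x^{2\alpha}x_1\cdots x_n)=\psi(x^\alpha)^2,$$
with value zero on all other monomials. Over $\bar F$ any form can be written as $q=\sum x^\beta q_\beta^2$, where $\beta$ runs over $\{0,1\}^n$. Then
$$q\circ\psi^{[2]}=\sum_\beta x^\beta\circ(q_\beta\circ\psi)^{[2]}.$$
Different summands involve different parities of exponents, and a summand vanishes only if $q_\beta\circ\psi=0$. Writing $J^{[2]}$ for the ideal generated by the squares of the elements of $J$, we get
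$$q^2\circ\psi^{[2]}=(q\circ\psi)^{[2]},\qquad\operatorname{Ann}(\psi^{[2]})=\operatorname{Ann}(\psi)^{[2]}.\tag{2.2}$$
Call a form $m$ *admissible* if it contains a squarefree monomial; we allow $m=1$. The same formula shows that $m\circ\psi^{[2]}\neq0$ when $m$ is admissible and $\psi\ne0$.

Derivations of $F$ act on forms and functionals through their coefficients. They kill $q^2$ and $\psi^{[2]}$ whenever $q$ and $\psi$ are defined over $F$. For an $F$-subspace $\mathcal D\subset\operatorname{Der}(F)$ and a subset $P\subset\{1,\dots,n\}$, put
$$\delta(\mathcal D,P)=\dim\operatorname{coker}\Big(\mathcal D\to\bigoplus_{j\in P}R_{d_j},\ \ \partial\mapsto(\partial f_j)\Big).$$
For all derivations and all indices, this number is the codimension of $W$. Write $f_P=\prod_{j\in P}f_j$.

**Lemma 2.1.** *(i) Let $j\in P$. Let $\mu_a$ be functionals over $F$ which are killed by $\mathcal D$ and satisfy $f_P\circ\mu_a=0$. Let $\rho$ be the codimension in $R_{d_j}$ of the forms killing every $\nu_a=f_{P\setminus j}\circ\mu_a$. Then*
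$$\delta(\mathcal D,P\setminus j)\le\delta(\mathcal D,P)-\rho.$$

*(ii) A subspace of codimension $\rho$ in $F^r$ has a basis with the following property. If $\mathcal D'\subset\mathcal D$ consists of the derivations killing a given member of the basis, then $\delta(\mathcal D',P)\le\delta(\mathcal D,P)+\rho$.*

*Proof.* (i) Suppose $\partial\in\mathcal D$ kills $f_l$ for all $l\in P\setminus j$. Differentiating $f_P\circ\mu_a=0$ gives $\partial f_j\circ\nu_a=0$. So the image of $\mathcal D$ meets the summand $R_{d_j}$ in codimension at least $\rho$, which gives the inequality.

(ii) Take a reduced echelon basis. Each of its members has at most $\rho$ coordinates different from 0 and 1. ∎

**Lemma 2.2.** *Let $\psi\in D_t$ be defined over $\bar F$ and let $m$ be admissible. Suppose that $\mu=m\circ\psi^{[2]}$ is defined over $F$, is killed by $\mathcal D$, and satisfies $f_P\circ\mu=0$. Put $g=\deg\mu-\deg f_P$, and suppose $\delta(\mathcal D,P)\le b$, where one of the following holds:*
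$$b=0,\ g\ge0;\qquad b=1,\ g\ge2;\qquad b=2,\ g\ge2,\ t\ge3.$$
*Then $\psi$ has length $\le b$.*

*Proof.* We use induction on $|P|$. If $P$ is empty then $\mu=0$, so $\psi=0$.

Otherwise choose $j\in P$ and put $\nu=f_{P\setminus j}\circ\mu$, of degree $T=g+d_j$. Let $h$ be the Hilbert function of $R/\operatorname{Ann}(\nu)$, and let $\rho=h(d_j)$. By Lemma 2.1(i),
$$0\le\delta(\mathcal D,P\setminus j)\le b-\rho.$$
If $\rho=0$ then $\nu=0$, and we apply the induction hypothesis to $P\setminus j$.

Let $\rho\in\{1,2\}$, so that $g\ge2$. Since $h(d_j)\le d_j$, Macaulay's bound ([BH], 4.2.10) shows that $h$ is nonincreasing from degree $d_j$ on. By symmetry,
$$h(1)=h(T-1)\le\rho,\qquad h(2)=h(T-2)\le\rho.$$
If $\rho=1$, it follows that $\nu$ is killed by the ideal of a point. If $\rho=2$, it is killed by the ideal of a line and by a quadric not containing that line. In either case $\nu$ is killed by the ideal $I_Z$ of a scheme of length $\rho$, generated over $F$ by forms of degree $\le\rho$.

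Let $q\in I_Z$ be a form over $F$ of degree $\le\rho$. The functional
$$q^2\circ\mu=m\circ(q\circ\psi)^{[2]}$$
is killed by $\mathcal D$ and by $f_{P\setminus j}$. The new value of $g$ is at least $g+d_j-2\rho$, which is $\ge2$ if $\rho=1$ and $\ge0$ if $\rho=2$. By induction, $q\circ\psi$ has length $\le b-\rho$. If $\rho=b$, this says that $I_Z$ kills $\psi$.

There remains the case $b=2$, $Z=\{p\}$. For every linear form $q\in I_p$ over $F$, the functional $q\circ\psi$ is a multiple of evaluation at some point. Evaluations at three distinct points are independent in degree $t-1\ge2$. Considering sums of two such forms $q$, we see that a single point $p'$ serves for all of them. So $I_pI_{p'}$ kills $\psi$.

If $p\ne p'$, then $\psi$ is a combination of the evaluations at $p$ and $p'$. If $p=p'$, it is a combination of the value and one directional derivative at $p$. In both cases it has length $\le2$. ∎

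**Proposition 2.3.** *Assume $(d_1,\dots,d_n)\ne(2,2,2,2)$. For general $f$ over $\mathbb C$, the degenerate linear forms have codimension at least 3.*

*Proof.* The scheme $U$ is irreducible and the set of degenerate pairs is proper over it. By semicontinuity of fibre dimension, it is enough to show that this set has codimension $\ge3$ in characteristic 2. By $GL_n$-invariance we may fix $\ell=x_1$.

Suppose then that $W$ has codimension $\le2$ and that $\ell$ is degenerate for its generic point $f$. For any point of $U$, the hyperplanes through three points of $\Gamma$ have codimension 3. So, again by invariance,
$$\ell\text{ vanishes at no more than two points of }\Gamma.\tag{2.3}$$
Our assumption on the degrees gives $e\ge5$. Let $P_0=\{1,\dots,n-1\}$ and $f'=f_{P_0}$, and take $\omega$ to be defined over $F$. Since $I^{[2]}$ kills $\omega^{[2]}$, we have
$$f'f_nI\circ\omega^{[2]}=0,\qquad f'I^2\circ\omega^{[2]}=0.\tag{2.4}$$

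We claim that there is a form $w\notin I$ over $\bar F$ such that

(a) $w=\ell^aw'$ for some $a\ge0$, with $\deg w'\le s-2$;

(b) $\psi=w\circ\omega$ has length $\le2$ and degree $t\ge e/2$;

(c) if $t=e/2$ then $f'\circ\psi^{[2]}=0$.

Note that $t\ge e/2$ implies $t\ge3$, as required in Lemma 2.2.

*Case 1: $\ell^{k_i-1}$ is not injective on $A_i$ for some ordinary $i$.* Choose $u\in R_i\setminus I$ over $F$ in the kernel, and let $\kappa$ be least with $\ell^\kappa u\in I$. Thus $1\le\kappa<k_i$. Put $w=\ell^{\lfloor\kappa/2\rfloor}u$. Then $w\notin I$, (a) holds, and $t>e/2$. The functional
$$\mu=\ell^\kappa u^2\circ\omega^{[2]}$$
equals $\psi^{[2]}$ or $\ell\circ\psi^{[2]}$, so all derivations kill it. By (2.4) it is killed by $f'f_n$. Its degree is $\sum d_j+k_i-\kappa$. If $k_i-\kappa\ge2$, Lemma 2.2 gives (b).

If $k_i-\kappa=1$, then $\nu=f'\circ\mu$ has degree $d_n+1$. Its annihilator therefore has the same codimension $\rho$ in $R_1$ as in $R_{d_n}$. Lemma 2.1(i) gives
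$$0\le\delta(\operatorname{Der}F,P_0)\le2-\rho.$$
Hence $\dim\operatorname{Ann}(\nu)_1\ge n-2\ge2$. By Lemma 2.1(ii) we can choose $y\in\operatorname{Ann}(\nu)_1$, not proportional to $\ell$, and killed by a space $\mathcal D$ with $\delta(\mathcal D,P_0)\le2$. Both $y$ and $\ell y$ are admissible. Lemma 2.2 applied to $y\circ\mu$, with $P=P_0$ and $g=d_n$, gives (b).

*Case 2: $\ell^{k_i-1}$ is injective on $A_i$ for every ordinary $i$.* Let $K_i\subset A_i$ be the kernel of $\ell^{k_i}$. The map
$$\bigoplus_{i\text{ ordinary}}K_i\to A_{\lfloor e/2\rfloor},\qquad(u_i)\mapsto w=\sum\ell^{\lfloor k_i/2\rfloor}u_i$$
is injective. Indeed, if $i$ is least with $u_i\neq0$, then
$$\ell^{\lceil k_i/2\rceil-1}w=\ell^{k_i-1}u_i\ne0.$$
Let $\epsilon\in\{0,1\}$ be the parity of $e$. After lifting the $u_i$ to $R$, the form $w$ satisfies (a), and
$$\ell^\epsilon w^2=\sum\ell^{k_i}u_i^2\in I.$$
Choose such forms $w_1,\dots,w_r$ over $F$ giving a basis of the image, and put
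$$\mu_a=\ell^\epsilon w_a^2\circ\omega^{[2]},\qquad\nu_a=f'\circ\mu_a\in D_{d_n}.$$
By the first equation of (2.4), $f'f_n\circ\mu_a=0$. By (2.1) and the second equation, the $\nu_a$ are linearly dependent over $\bar F$, hence over $F$.

Let $\rho$ be the rank of the $\nu_a$. Lemma 2.1(i) gives $\delta(\operatorname{Der}F,P_0)\le2-\rho$. By Lemma 2.1(ii) there is a nontrivial relation $\sum c_a\nu_a=0$ whose coefficients are killed by a space $\mathcal D$ with $\delta(\mathcal D,P_0)\le2$. Put $w=\sum\sqrt{c_a}\,w_a$. Then
$$\ell^\epsilon\circ\psi^{[2]}=\sum c_a\mu_a$$
is defined over $F$ and is killed by $\mathcal D$ and by $f'$. This gives (c), and Lemma 2.2 with $g=d_n$ gives (b). The claim is proved.

Let $Z$ be a scheme of least length whose ideal kills $\psi$. Its length is 1 or 2, so forms of any positive degree surject onto $H^0(\mathcal O_Z)$. By minimality, a form of degree $<t$ which kills $\psi$ must vanish on $Z$. All the $f_j$ kill $\psi$ and they have no common zero. Hence
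$$d_n\ge t\ge3.$$

Suppose first that $t>e/2$. Since $e\ge2d_{n-1}$, we get $Z\subset\Gamma$. From $d_n\ge t>e/2$ we get $d_n\ge s$, and then $t\ge s$. So the evaluations at the points of $\Gamma$ are independent in $D_t$. By Lemma 1.1(ii), $w$ vanishes on $\Gamma\setminus Z$. By (2.3), $w'$ vanishes at all but at most four points of $\Gamma$. Lemma 1.1(i) now gives $w\in I$, a contradiction.

Suppose finally that $t=e/2$. From $e\ge\max(5,\,3d_{n-2}-2)$ we get $t>d_{n-2}$. So $Z$ is a divisor on the smooth curve $V(f_1,\dots,f_{n-2})$. Choose a linear form $z$ vanishing nowhere on $Z$. For $T\gg0$, let $\psi_T\in D_T$ be the functional killed by $I_Z$ with $z^{T-t}\circ\psi_T=\psi$.

The functional $f'\circ\psi_T^{[2]}$ is killed by $I_Z^{[2]}+(f_1,\dots,f_{n-2})$. It therefore factors through $H^0(\mathcal O_{2Z})$, where $2Z$ is the doubled divisor on the curve. By (c) it vanishes on $z^{2(T-t)}R_{d_n}$. This space surjects onto $H^0(\mathcal O_{2Z})$, because $2Z$ has length $\le4$ and $d_n\ge3$. Thus $f'\circ\psi_T^{[2]}=0$.

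For large $T$, the ideals $\operatorname{Ann}(\psi_T)$ and $I_Z$ agree in degrees $\le\deg f'$. So (2.2) gives $f'\in I_p^{[2]}$ for $p\in Z$. But those factors of $f'$ which vanish at $p$ have independent differentials there, so they are part of a system of local coordinates. Their product does not lie in the ideal generated by the squares of these coordinates. This contradiction completes the proof. ∎

**Remark 2.4.** For four general quadrics over $\mathbb C$ we need only the case of (2.1) with a single nonzero $u_i$. It holds for at most finitely many $\ell\in\mathbb P^3$, as we now check.

We have $w^2=q(f_1,\dots,f_4)$, where $w\ne0$ is a quadric divisible by $\ell$ and $q$ is a quadratic form. If $q$ has rank 1, then $w$ is one of the finitely many reducible quadrics in the general web $I_2$. Otherwise $q$ is reduced, and $f:\mathbb P^3\to\mathbb P^3$ is ramified along the plane $\ell=0$. This is impossible. The Jacobian matrix at a given point takes arbitrary values as $f$ varies, and corank 2 has codimension 4, so the Jacobian quartic of a general $f$ is smooth.

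## 3. THE COMPONENTS

We return to the complex numbers.

**Theorem 3.1.** *Let $f_1,\dots,f_n$ be general forms of degrees $2\le d_1\le\dots\le d_n$ in $n\ge4$ variables, and let $0\le i<e/2$.*

*(i) The Hessians $H_i$ with $i<s$ are irreducible polynomials, and no two of them are proportional.*

*(ii) For $i\ge s$, $H_i$ is a nonzero multiple of $\prod_{p\in\Gamma}\ell(p)^{e-2i}$.*

*Thus the strong non-Lefschetz locus has exactly $\lceil e/2\rceil$ irreducible components if $d_n\le s+1$, and exactly $s+d_1\cdots d_{n-1}$ otherwise.*

*Proof.* By Proposition 1.2 we need only consider ordinary indices. Fix one, and write $k=k_i$, $M=M_i$, $H=H_i$.

*Step 1: the derivative of $M$.* Locally on $U$, choose $\omega$ to vary regularly with $f$, and fix polynomials giving a basis of $A_i$. Then $M$ is a symmetric matrix of functions on $U\times R_1$. Let $K$ be its kernel at $(f,\ell)$. Restricting the derivative of $M$ to $K$ gives a map
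$$dM:T_{(f,\ell)}(U\times R_1)\to\operatorname{Sym}^2K^*.$$
For $u\in K$ write $\ell^ku=\sum q_jf_j$. Differentiating the identity $\omega(\sum q_juf_j)=0$ in a direction $\dot f$ tangent to $U$, we find
$$dM(\dot f)(u,u)=-\sum_j\omega(q_ju\dot f_j).\tag{3.1}$$
If this vanishes for all $\dot f$, then every $q_ju$ lies in $I$, and so $\ell^ku^2\in I^2$.

Partition $U\times R_1$ into finitely many smooth strata on which all the $M_i$ have constant rank. The map $dM$ vanishes on vectors tangent to a stratum. By generic smoothness, a general fibre $\{f\}\times R_1$ is transverse to all strata. Along that fibre, $dM$ and its restriction to $T_\ell R_1$ therefore have the same image. From Proposition 2.3 and Remark 2.4 we conclude:

$(*)$ *For general $f$, and $\ell$ outside a set of codimension $\ge3$, the quadrics $dM(T_\ell R_1)$ have no common zero on $\mathbb P(K)$.*

*Step 2: the singularities of $H$.* Let $Y\subset R_1$ be an irreducible subvariety of codimension $c\le2$. Let $\ell\in Y$ be general and put $r=\dim K$. The map $dM$ vanishes on $T_\ell Y$, so the system in $(*)$ is spanned by at most $c$ quadrics. Hence $r\le c$.

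The Taylor expansion of $H$ at $\ell$ has no terms of order $<r$. Its term of order $r$ is a nonzero multiple of $\det dM$. If $r=1$, it follows from $(*)$ that $dH\ne0$. In particular $H$ has no repeated factor.

If $Y$ lies in the singular locus of $H=0$, then $r=c=2$. A pencil of binary quadrics without base points has two distinct singular members. So the quadratic term of $H$ is a product of two independent linear forms.

*Step 3: a factorization splits the cokernel.* Suppose $H=G_1G_2$ with $G_1,G_2$ nonconstant. They are coprime by Step 2. Let $S$ be the coordinate ring of $R_1$, and define $C$ by
$$0\to A_i\otimes S(-k)\xrightarrow{\ M\ }A_i^*\otimes S\to C\to0.\tag{3.2}$$
The module $C$ is Cohen–Macaulay of dimension $n-1$. It has length 1 at each prime factor of $H$.

For $a=1,2$, let $C_a$ be the image of $C$ in the sum of its localizations at the prime factors of $G_a$. These are nonzero graded modules, and $G_aC_a=0$. We have an exact sequence
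$$0\to C\to C_1\oplus C_2\to Q\to0,\tag{3.3}$$
where $Q$ is a quotient of both $C_1$ and $C_2$.

Let $Y$ be a component of $V(G_1,G_2)$, and let $\mathcal O$ be the local ring of $R_1$ at its generic point. By Step 2, $G_1$ and $G_2$ generate the maximal ideal of $\mathcal O$, and $C\otimes\mathcal O$ needs two generators. Each $C_a\otimes\mathcal O$ is torsion-free of rank 1 over the discrete valuation ring $\mathcal O/G_a$, hence isomorphic to it.

If $Q\otimes\mathcal O$ were nonzero, it would be the residue field. Then $C\otimes\mathcal O$ would be the fibre product of $\mathcal O/G_1$ and $\mathcal O/G_2$ over that field, which is the cyclic module $\mathcal O/G_1G_2$. So $Q\otimes\mathcal O=0$, and $\dim Q\le n-3$.

It follows that $\operatorname{Ann}Q$ contains a $C$-regular sequence of length 2. Hence $\operatorname{Ext}^1_S(Q,C)=0$, and (3.3) splits. All associated primes of $C_1\oplus C_2$ have dimension $n-1$, so $Q=0$. Thus $C=C_1\oplus C_2$.

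*Step 4: irreducibility.* The projection of $C$ onto $C_1$ lifts to an endomorphism of degree 0 of the resolution (3.2). This gives constant matrices $\pi$ on $A_i$ and $\tau$ on $A_i^*$ with $M\pi=\tau M$. Here $\tau$ is not a scalar, so neither is $\pi$. If $\pi'$ is the transpose of $\tau$, then
$$\omega(\ell^k\pi(u)v)=\omega(\ell^ku\pi'(v))\quad\text{for all }\ell,u,v.$$
The powers $\ell^k$ span $R_k$, so $\pi(u)v=u\pi'(v)$ in $A_{2i}$. This contradicts Lemma 1.3. Hence $H$ is irreducible.

*Step 5: distinctness.* For four quadrics the two Hessians have degrees 4 and 8. In the other cases, suppose that $H_i$ and $H_{i'}$ are proportional for two ordinary indices $i\ne i'$. Let $\ell$ be a general point of their common zero locus, with kernel vectors $u$ and $u'$.

The stratum through $(f,\ell)$ has codimension 1. The covectors $dM_i(\cdot)(u,u)$ and $dM_{i'}(\cdot)(u',u')$ are nonzero and vanish on its tangent space. After rescaling $u'$, their sum is zero. By (3.1) this gives $q_ju+q'_ju'\in I$ for all $j$, and therefore
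$$\ell^{k_i}u^2+\ell^{k_{i'}}u'^2\in I^2.$$
So the degenerate forms contain a hypersurface, contrary to Proposition 2.3. ∎

For a strong Lefschetz element, multiplication on $A$ has $\dim A_i-\dim A_{i-1}$ Jordan blocks of size $e-2i+1$, for $0\le i\le e/2$. The theorem tells us how this type degenerates in codimension 1.

**Corollary 3.2.** *With $f$ as above, let $i<\min(s,e/2)$ and $k=e-2i$, and let $\ell$ be a general point of $H_i=0$. Its Jordan type is obtained from the strong Lefschetz type by replacing two blocks of sizes $k+1$ and $k-1$ with two blocks of size $k$. (A block of size 0 is ignored.)*

*Proof.* By the theorem, no other Hessian vanishes at $\ell$, and $dH_i\neq0$ there. So the kernel of $M_i(\ell)$ is spanned by one element $u$. Since $dH_i$ is proportional to $y\mapsto\omega(y\ell^{k-1}u^2)$, we have $\ell^{k-1}u\ne0$.

Decompose $A$ into homogeneous Jordan strings, each occupying an interval of degrees $[a,b]$. By duality the collection of intervals is invariant under $[a,b]\mapsto[e-b,e-a]$. A string with $a+b<e$ contributes to the kernel of $M_a(\ell)$. So there is exactly one such string, namely $[i,e-i-1]$. Apart from it and its mirror image, all strings are symmetric, and they are determined by the Hilbert function. ∎

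**Example 3.3.** For five general quadrics the Hilbert function is $(1,5,10,10,5,1)$. The strong non-Lefschetz locus consists of three irreducible hypersurfaces in $\mathbb P^4$, of degrees $5,15,10$. For four general cubics it consists of four irreducible surfaces in $\mathbb P^3$, of degrees $8,24,40,32$.

**Example 3.4.** If $e$ is odd, the non-Lefschetz scheme of [BMMN] is defined by $H_{(e-1)/2}$. For general $f$ and $n\ge4$ it is therefore reduced and irreducible when $d_n\le s$. When $d_n>s$ it is a reduced union of hyperplanes.

**Remark 3.5.** Our argument does not cover $n=3$. There the Hessians with $k_i=1$ and $k_i=2$ are related to the jumping lines [Ba] and the jumping lines of the second kind [H] of the syzygy bundle. The latter curve is singular at the jumping lines, where $\ell u=0$, so the analogue of Proposition 2.3 fails.
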